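\documentclass{amsart}

\usepackage{dsfont}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{mathrsfs}
\usepackage{a4wide}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\QG}{\mathbb{G}}
\newcommand{\QH}{\mathbb{H}}
\newcommand{\tens}{\otimes}
\newcommand{\vtens}{\,\bar{\otimes}\,}
\newcommand{\id}{\mathrm{id}}
\newcommand{\I}{\mathds{1}}
\newcommand{\sA}{\mathsf{A}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sM}{\mathsf{M}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sX}{\mathsf{X}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cZ}{\mathscr{Z}}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\hh}[1]{\widehat{#1}}
\newcommand{\dd}[1]{\widetilde{#1}}
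\newcommand{\op}{\mathrm{op}}
\newcommand{\flip}{\boldsymbol{\sigma}}
\newcommand{\ww}{\mathrm{W}}
\newcommand{\Linf}{L^\infty}

\DeclareMathOperator{\B}{B}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\vN}{vN}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title{Invariant subalgebras and quotients of locally compact quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\mathbb{G}$ be an arbitrary locally compact quantum group. We prove that every von Neumann subalgebra $\mathsf{N}\subset L^\infty(\mathbb{G})$ with $\Delta(\mathsf{N})\subset\mathsf{N}\,\bar{\otimes}\,\mathsf{N}$ is preserved by the unitary antipode and the scaling group, and hence carries Haar weights. It follows that every action of $\mathbb{G}$ comes from a faithful action of a quotient quantum group, as Kasprzak, Skalski and So{\l}tan showed for the action by inner automorphisms, and that every normal coideal comes from a closed quantum subgroup. The theorem extends to invariant ternary rings of operators, but fails for operator systems and for non-self-adjoint algebras.
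\end{abstract}

\maketitle

\section{Introduction}\label{intro}

When a locally compact group $G$ acts on a von Neumann algebra, the elements acting trivially form a closed normal subgroup $K$, and the coefficients of the action generate the subalgebra $\Linf(G/K)$ of $\Linf(G)$. For the conjugation action this gives $\Inn(G)=G/\cZ(G)$. The general principle is a theorem of Takesaki and Tatsuuma \cite{TT}: each von Neumann subalgebra of $\Linf(G)$ invariant under left and right translations is the algebra of a quotient group.

For a locally compact quantum group $\QG$, invariance of a von Neumann subalgebra $\sN\subset\Linf(\QG)$ means that $\Delta(\sN)\subset\sN\vtens\sN$. Baaj and Vaes \cite{BV} proved that such an $\sN$ defines a locally compact quantum group exactly when it is also preserved by the unitary antipode $R$ and the scaling group $\tau$. These two further conditions are an obstacle to forming quotients, since the algebra generated by the coefficients of an action is plainly invariant, but has no evident relation to $R$ or $\tau$. Kasprzak, Skalski and So{\l}tan \cite[Theorem 3.1]{KSS} overcame the obstacle for the adjoint action of $\QG$ on $\Linf(\hh{\QG})$. They showed that its coefficients define a quantum group $\Inn(\QG)$, equal to the quotient of $\QG$ by its center $\cZ(\QG)$. Their proof depends on the co-dual of the coefficient algebra being central in $\Linf(\hh{\QG})$.

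Invariance is known to suffice in several other situations. For compact $\QG$ this follows from Peter-Weyl theory. For discrete $\QG$ it is contained in the work of Neshveyev and Yamashita \cite{NY}, which improves Tomatsu's description \cite{Tomatsu} of coideals of quotient type. J\'oziak, Kasprzak and So{\l}tan \cite{JKS} met the problem in their study of Hopf images, and obtained the Baaj-Vaes conditions for the algebras arising there when, for instance, the quantum group is compact, discrete or of Kac type. For general $\QG$ one can handle the algebra generated by one leg of a bicharacter \cite[Lemma 1.2]{KKS}. In its dual form the problem asks whether each normal coideal comes from a closed quantum subgroup. This is known for coideals which themselves satisfy the Baaj-Vaes conditions \cite[Theorem 4.6]{ext}, and for those which are integrable and $\tau$-invariant or admit an atom (\cite{KK}, see also \cite{Salmi}). As far as we know, the general case has remained open.

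We settle it here, with no assumption on $\QG$ or on the subalgebra (Theorem \ref{main}):
\[
\Delta(\sN)\subset\sN\vtens\sN\quad\Longrightarrow\quad R(\sN)=\sN\ \text{ and }\ \tau_t(\sN)=\sN\text{ for all }t\in\RR.
\]
The construction of $\Inn(\QG)$ therefore works for \emph{every} action and every unitary representation of $\QG$ (Theorem \ref{quotients}), and closed quantum subgroups of $\QG$ are in bijection with normal coideals in $\Linf(\QG)$ (Theorem \ref{galois}). We also prove that $\tau_t(\sX)=\sX$ and $R(\sX)=\sX^*$ for any $\sigma$-weakly closed invariant subspace with $\sX\sX^*\sX\subset\sX$ (Theorem \ref{TRO}), which covers quantum cosets as well as quantum subgroups.

The purely algebraic analogue of the main theorem is false: polynomials in the matrix entries form a $*$-subbialgebra of $\cO(\mathrm{GL}_n(\RR))$ which the antipode does not preserve. Our proof uses modular theory, and in particular the dual weights of Vaes \cite{Vaes}. Left and right translations make $\QG\times\QG^{\op}$ act on $\sN$. We give a formula for the commutant $\sN'$ which shows that it is preserved by the modular operator and modular conjugation of the crossed product. We then show that this property descends to the modular operator and modular conjugation of $\hh{\QG}$, which implement $\tau$ and $R$.

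After fixing notation, we prove the descent result in Section \ref{Tomita} and the theorems on invariant subalgebras and ternary rings in Section \ref{Invariant}. Section \ref{Quot} treats quotients, normal coideals and centralizers, and recovers the exact sequence of \cite{KSS} as a special case. Section \ref{examples} contains an application to cocycle twists and examples showing that the algebraic hypotheses cannot be omitted.

\subsection{Background and terminology}

Locally compact quantum groups are understood as in \cite{KV,KVvN}, and we use the left-handed conventions of \cite{KVvN,Vaes}. Statements from \cite{KSS,embed,ext} are translated into them by flipping the comultiplications of both $\QG$ and $\hh{\QG}$, which exchanges left and right coideals. Von Neumann subalgebras are unital, $\sA\vee\sB$ is the von Neumann algebra generated by $\sA$ and $\sB$, and $\flip$ is the flip. Scalar products are linear in the first variable. No separability is assumed.

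For a normal semifinite faithful (n.s.f.) weight $\theta$ we write $\cN_\theta=\{x\mid\theta(x^*x)<\infty\}$ and denote the GNS map by $\Lambda_\theta$. The graph of $\Lambda_\theta$ is closed for the product of the $\sigma$-weak and weak topologies. The \emph{Tomita operator} $T_\theta=J_\theta\nabla_\theta^{1/2}$ is the closure of $\Lambda_\theta(x)\mapsto\Lambda_\theta(x^*)$. Since the left Hilbert algebra $\Lambda_\theta(\cN_\theta\cap\cN_\theta^*)$ is full (\cite[Section VII.2]{Tak}), we have
\begin{equation}\label{full}
x\in\cN_\theta,\ \ \Lambda_\theta(x)\in\Dom(T_\theta)\quad\Longrightarrow\quad x^*\in\cN_\theta.
\end{equation}

Given $\QG$, we put $\sM=\Linf(\QG)$ and $\hh{\sM}=\Linf(\hh{\QG})$. Both act on $H=L^2(\QG)$. Their left Haar weights are $\varphi,\hh{\varphi}$, with GNS maps $\Lambda,\hh{\Lambda}$ and modular conjugations $J,\hh{J}$. The Tomita operator of $\hh{\varphi}$ is $\hh{T}=\hh{J}\hh{\nabla}^{1/2}$. The multiplicative unitary $\ww\in\sM\vtens\hh{\sM}$ satisfies
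\[
\Delta(x)=\ww^*(\I\tens x)\ww,\qquad\hh{\Delta}(y)=\flip\bigl(\ww(y\tens\I)\ww^*\bigr),\qquad(\hh{J}\tens J)\ww(\hh{J}\tens J)=\ww^*,
\]
and for $x\in\sM$ we have
\begin{equation}\label{tauR}
\tau_t(x)=\hh{\nabla}^{it}x\hh{\nabla}^{-it},\qquad R(x)=\hh{J}x^*\hh{J}.
\end{equation}
Recall also that $\sM'\vee\hh{\sM}=\B(H)$, and that $\Delta(x)\in\sM\tens\I$ only if $x$ is a scalar. For a direct product $\QG_1\times\QG_2$ the algebras, Haar weights and modular data above are the tensor products of those of the factors.

A von Neumann subalgebra $\sN\subset\sM$ is a \emph{left coideal} if $\Delta(\sN)\subset\sM\vtens\sN$ and a \emph{right coideal} if $\Delta(\sN)\subset\sN\vtens\sM$. It is \emph{invariant} if it is both, that is, if $\Delta(\sN)\subset\sN\vtens\sN$. An invariant subalgebra preserved by $R$ and all $\tau_t$ is a \emph{Baaj-Vaes subalgebra}. By \cite[Proposition A.5]{BV} these are precisely the subalgebras for which $(\sN,\Delta|_{\sN})$ is a locally compact quantum group, and we call such a quantum group a \emph{quotient} of $\QG$. A \emph{closed subgroup} $\QH$ of $\QG$ is given by a Baaj-Vaes subalgebra $\Linf(\hh{\QH})\subset\hh{\sM}$. This is the notion due to Vaes; we do not address its relation to that of Woronowicz (see \cite{DKSS}).

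An \emph{action} of $\QG$ on a von Neumann algebra $\sP$ is an injective normal unital $*$-homomorphism $\alpha\colon\sP\to\sM\vtens\sP$ with $(\Delta\tens\id)\alpha=(\id\tens\alpha)\alpha$. Its crossed product is $\QG\ltimes\sP=(\hh{\sM}\tens\I)\vee\alpha(\sP)$. We need two consequences of biduality:
\begin{align}
(\B(H)\tens\I)\vee\alpha(\sP)&=\B(H)\vtens\sP,\label{bidual}\\
(\QG\ltimes\sP)\cap(\sM\vtens\sP)&=\alpha(\sP).\label{fixed}
\end{align}
The first is \cite[Theorem 2.6]{Vaes}. The second holds because the dual action is implemented by a unitary in $\hh{\sM}\vtens\sM'\tens\I$ and has fixed point algebra $\alpha(\sP)$ (\cite[Proposition 2.2 and Theorem 2.7]{Vaes}). By \eqref{bidual}, the slices $(\omega\tens\id)\alpha(x)$ generate $\sP$. In particular, a left coideal $\sN$ is generated by the \emph{left slices} $(\omega\tens\id)\Delta(x)$ with $x\in\sN$ and $\omega\in\sM_*$. Passing to the opposite quantum group $\QG^{\op}$, we see that a right coideal is generated by the \emph{right slices} $(\id\tens\omega)\Delta(x)$.

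\section{The Tomita operator of a crossed product}\label{Tomita}

In this section we compare $\hh{T}$ with the Tomita operator of a dual weight. The comparison concerns the following property.

\begin{definition}
Let $T_0=J_0\nabla_0^{1/2}$ be the Tomita operator of an n.s.f.\ weight, acting on a Hilbert space $H_0$. A von Neumann algebra $\sS\subset\B(H_0)$ is \emph{$T_0$-stable} if $J_0\sS J_0=\sS$ and $\nabla_0^{it}\sS\nabla_0^{-it}=\sS$ for all $t\in\RR$.
\end{definition}

An algebra is $T_0$-stable if and only if its commutant is. By \eqref{tauR}, an invariant subalgebra of $\sM$ is a Baaj-Vaes subalgebra if and only if it is $\hh{T}$-stable.

We first express stability without using the polar decomposition. By a \emph{modular pair} $(\kappa,j)$ on a von Neumann algebra $\sS$ we mean a $\sigma$-weakly continuous one-parameter automorphism group $\kappa$ and an involutive conjugate-linear $*$-automorphism $j$ commuting with it. If $y\in\sS$ is entire for $\kappa$, we put $y^\sharp=j(\kappa_{-i/2}(y))$. The next lemma is an instance of a standard analytic continuation argument.

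\begin{lemma}\label{intertwine}
Let $(\kappa,j)$ be a modular pair on $\sS$ and let $\pi\colon\sS\to\B(H_0)$ be a normal unital representation. The following are equivalent:
\begin{enumerate}
\item\label{i1} $\nabla_0^{it}\pi(y)\nabla_0^{-it}=\pi(\kappa_t(y))$ and $J_0\pi(y)J_0=\pi(j(y))$ for all $y\in\sS$ and $t\in\RR$;
\item\label{i2} $\pi(y^\sharp)T_0\subset T_0\pi(y)$ for all entire $y\in\sS$.
\end{enumerate}
\end{lemma}

\begin{proof}
For entire $y$ the first identity in \eqref{i1} gives, by analytic continuation,
\begin{equation}\label{half}
\pi(\kappa_{-i/2}(y))\nabla_0^{1/2}\subset\nabla_0^{1/2}\pi(y).
\end{equation}
Multiplying by $J_0$ and using the second identity we obtain \eqref{i2}.

Assume \eqref{i2} and let $y$ be entire. The element $w=\kappa_{-i}(y)^*$ is entire and $(w^\sharp)^*=y^\sharp$. Taking adjoints in $\pi(w^\sharp)T_0\subset T_0\pi(w)$ gives $\pi(\kappa_{-i}(y))T_0^*\subset T_0^*\pi(y^\sharp)$. As $\nabla_0=T_0^*T_0$, we get
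\begin{equation}\label{whole}
\pi(\kappa_{-i}(y))\nabla_0\subset T_0^*\pi(y^\sharp)T_0\subset\nabla_0\pi(y).
\end{equation}
Let $\xi,\eta\in H_0$ have compact spectral support for $\log\nabla_0$. The function
\[
F(z)=\bigl\langle\pi(\kappa_z(y))\nabla_0^{iz}\xi,\nabla_0^{i\bar{z}}\eta\bigr\rangle
\]
is entire and bounded on every horizontal strip of finite width. By \eqref{whole}, applied to $\kappa_z(y)$, we have $F(z-i)=F(z)$. Hence $F$ is constant, and the first identity in \eqref{i1} follows by density. Now \eqref{half} is available. Comparing it with \eqref{i2} shows that $\pi(y^\sharp)J_0$ and $J_0\pi(\kappa_{-i/2}(y))$ agree on the dense range of $\nabla_0^{1/2}$. This proves the second identity for entire elements, and hence for all elements of $\sS$.
\end{proof}

We will also need to regularize arbitrary vectors of $H$. The algebra $\sM'$ is $\hh{T}$-stable, so $\hh{\nabla}^{it}$ and $\hh{J}$ implement a modular pair on it. For this pair we write $m^\flat$ in place of $m^\sharp$.

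\begin{lemma}\label{regularize}
There is a net $(m_\lambda)$ of entire elements of $\sM'$ such that $m_\lambda H\subset\hh{\Lambda}(\cN_{\hh{\varphi}})$ for every $\lambda$, and both $m_\lambda$ and $m_\lambda^\flat$ converge strongly to $\I$.
\end{lemma}

\begin{proof}
Let $c\in\cN_\varphi$ and $\xi\in H$, and put $\omega=\langle\,\cdot\,\xi,J\Lambda(c)\rangle$. For $x\in\cN_\varphi$ we have $xJ\Lambda(c)=JcJ\Lambda(x)$, so $\omega(x^*)=\langle Jc^*J\xi,\Lambda(x)\rangle$. By the definition of $\hh{\Lambda}$, the element $(\omega\tens\id)\ww$ lies in $\cN_{\hh{\varphi}}$ and
\[
\hh{\Lambda}\bigl((\omega\tens\id)\ww\bigr)=Jc^*J\xi.
\]
Thus $Jc^*J$ maps the unit ball of $H$ into the set
\[
E_r=\bigl\{\hh{\Lambda}(p)\mid p\in\cN_{\hh{\varphi}},\ \|p\|\leq r\bigr\},\qquad r=\|\Lambda(c)\|.
\]
This set is convex and invariant under $\hh{\nabla}^{it}$. It is also closed, since balls in $\hh{\sM}$ are $\sigma$-weakly compact and the graph of $\hh{\Lambda}$ is closed.

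Choose positive contractions $c_\lambda\in\cN_\varphi$ converging strongly to $\I$, and set
\[
m_\lambda=\frac{1}{\sqrt{\pi}}\int_\RR e^{-t^2}\,\hh{\nabla}^{it}Jc_\lambda J\hh{\nabla}^{-it}\,dt.
\]
Then $m_\lambda\in\sM'$ maps the unit ball of $H$ into $E_r$ for $r=\|\Lambda(c_\lambda)\|$. It is entire, and its analytic continuation to $z\in\CC$ is obtained by replacing $e^{-t^2}$ with $e^{-(t-z)^2}$. For each $\xi\in H$ the vectors $\hh{\nabla}^{it}Jc_\lambda J\hh{\nabla}^{-it}\xi$ are bounded and converge to $\xi$ uniformly for $t$ in compact sets. So for every fixed $z$ these continuations converge strongly to $\I$. Take $z=0$ and $z=-i/2$.
\end{proof}

Let now $\alpha$ be an action of $\QG$ on $\sP$. Fix an n.s.f.\ weight $\theta$ on $\sP$ and represent $\sP$ on its GNS space $K$. We recall the properties of the \emph{dual weight} $\theta_\alpha$ on $\QG\ltimes\sP$ from \cite[Section 3]{Vaes}. It is the composition of $\theta\circ\alpha^{-1}$ with the operator valued weight obtained by integrating the dual action against $\hh{\varphi}$. In particular $\sigma_t^{\theta_\alpha}\circ\alpha=\alpha\circ\sigma_t^\theta$, and
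\begin{equation}\label{dualweight}
\theta_\alpha\bigl(\alpha(a)^*(p^*p\tens\I)\alpha(a)\bigr)=\hh{\varphi}(p^*p)\,\theta(a^*a),\qquad p\in\hh{\sM},\ \ 0\neq a\in\cN_\theta.
\end{equation}
Here $\hh{\varphi}(p^*p)=\infty$ is allowed, because invariance of $\hh{\varphi}$ holds on all positive elements (\cite[Proposition 3.1]{KVvN}). The weight $\theta_\alpha$ has a GNS construction $(H\tens K,\id,\Lambda_\alpha)$ with
\begin{equation}\label{GNS}
\Lambda_\alpha\bigl((p\tens\I)\alpha(b)\bigr)=\hh{\Lambda}(p)\tens\Lambda_\theta(b),\qquad p\in\cN_{\hh{\varphi}},\ b\in\cN_\theta,
\end{equation}
and these elements $(p\tens\I)\alpha(b)$ span a $\sigma$-strong$^*$--norm core for $\Lambda_\alpha$. Let $T_\alpha=J_\alpha\nabla_\alpha^{1/2}$ be the Tomita operator of $\theta_\alpha$, and put
\[
v(a,\eta,b)=\alpha(a)^*\bigl(\eta\tens\Lambda_\theta(b)\bigr),\qquad a,b\in\cN_\theta,\ \eta\in H.
\]
By \cite[Lemma 3.11]{Vaes}, the vectors $v(a,\eta,b)$ with $\eta\in\Dom(\hh{T})$ span a core for $T_\alpha$, and
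\begin{equation}\label{core}
T_\alpha v(a,\eta,b)=v(b,\hh{T}\eta,a).
\end{equation}

\begin{theorem}\label{descent}
Let $\sS\subset\B(H)$ be a von Neumann algebra such that $\sS\tens\I$ commutes with $\alpha(\sP)$. Then $\sS$ is $\hh{T}$-stable if and only if $\sS\tens\I$ is $T_\alpha$-stable. In that case, for $y\in\sS$ and $t\in\RR$,
\begin{equation}\label{same}
J_\alpha(y\tens\I)J_\alpha=\hh{J}y\hh{J}\tens\I,\qquad\nabla_\alpha^{it}(y\tens\I)\nabla_\alpha^{-it}=\hh{\nabla}^{it}y\hh{\nabla}^{-it}\tens\I.
\end{equation}
\end{theorem}

\begin{proof}
Whenever $y\tens\I$ commutes with $\alpha(\sP)$, in particular for $y$ in $\sS$ or in $\sM'$, we have
\begin{equation}\label{pass}
(y\tens\I)v(a,\eta,b)=v(a,y\eta,b).
\end{equation}

Suppose that $\sS$ is $\hh{T}$-stable and give it the modular pair implemented by $\hh{\nabla}^{it}$ and $\hh{J}$. For entire $y\in\sS$, Lemma \ref{intertwine} gives $y^\sharp\hh{T}\subset\hh{T}y$. By \eqref{core} and \eqref{pass}, for $\eta\in\Dom(\hh{T})$,
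\[
T_\alpha(y\tens\I)v(a,\eta,b)=v(b,y^\sharp\hh{T}\eta,a)=(y^\sharp\tens\I)T_\alpha v(a,\eta,b).
\]
These vectors span a core, so $(y^\sharp\tens\I)T_\alpha\subset T_\alpha(y\tens\I)$. Lemma \ref{intertwine} yields \eqref{same}, and with it the $T_\alpha$-stability of $\sS\tens\I$. This argument applies in particular to $\sM'$, so
\begin{equation}\label{flat}
(m^\flat\tens\I)T_\alpha\subset T_\alpha(m\tens\I)\qquad\text{for entire }m\in\sM'.
\end{equation}

Conversely, suppose that $\sS\tens\I$ is $T_\alpha$-stable. This time give $\sS$ the modular pair induced by $\nabla_\alpha^{it}$ and $J_\alpha$. Fix an entire $y\in\sS$ and $\eta\in\Dom(\hh{T})$. By Lemma \ref{intertwine} it suffices to show that
\begin{equation}\label{goal}
y\eta\in\Dom(\hh{T})\qquad\text{and}\qquad\hh{T}y\eta=y^\sharp\hh{T}\eta.
\end{equation}
Let $m=m_\lambda$ be an element of the net from Lemma \ref{regularize}, and put
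\[
\xi=my\eta,\qquad\zeta=m^\flat y^\sharp\hh{T}\eta.
\]
Then $\xi=\hh{\Lambda}(p)$ for some $p\in\cN_{\hh{\varphi}}$. Lemma \ref{intertwine} and \eqref{flat} give $(m^\flat y^\sharp\tens\I)T_\alpha\subset T_\alpha(my\tens\I)$. Applying this to $v(a,\eta,b)$ and using \eqref{core} and \eqref{pass}, we find that
\[
v(a,\xi,b)\in\Dom(T_\alpha)\qquad\text{and}\qquad T_\alpha v(a,\xi,b)=v(b,\zeta,a)
\]
for all $a,b\in\cN_\theta$. By \eqref{GNS} we have $v(a,\xi,b)=\Lambda_\alpha\bigl(\alpha(a)^*(p\tens\I)\alpha(b)\bigr)$. Hence \eqref{full} shows that $\alpha(b)^*(p^*\tens\I)\alpha(a)\in\cN_{\theta_\alpha}$ and
\[
\Lambda_\alpha\bigl(\alpha(b)^*(p^*\tens\I)\alpha(a)\bigr)=\alpha(b)^*\bigl(\zeta\tens\Lambda_\theta(a)\bigr).
\]
Fix $a\neq0$ and let $b$ run through a net of positive contractions in $\cN_\theta$ converging strongly to $\I$. As $\Lambda_\alpha$ is closed, $(p^*\tens\I)\alpha(a)$ belongs to $\cN_{\theta_\alpha}$ and is mapped by $\Lambda_\alpha$ to $\zeta\tens\Lambda_\theta(a)$. Now \eqref{dualweight} forces $p^*\in\cN_{\hh{\varphi}}$, and \eqref{GNS} gives $\hh{\Lambda}(p^*)=\zeta$. We have thus shown that
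\[
m_\lambda y\eta\in\Dom(\hh{T})\qquad\text{and}\qquad\hh{T}m_\lambda y\eta=m_\lambda^\flat y^\sharp\hh{T}\eta
\]
for every $\lambda$. Since $\hh{T}$ is closed, \eqref{goal} follows in the limit.
\end{proof}

\section{Invariant subalgebras}\label{Invariant}

We can now prove the main result. Left translations turn an invariant subalgebra into the coefficient algebra of an action, and the ergodicity of right translations lets us locate its commutant.

\begin{theorem}\label{main}
Let $\QG$ be a locally compact quantum group and let $\sN\subset\Linf(\QG)$ be a von Neumann subalgebra such that $\Delta(\sN)\subset\sN\vtens\sN$. Then $R(\sN)=\sN$ and $\tau_t(\sN)=\sN$ for all $t\in\RR$. In particular $(\sN,\Delta|_{\sN})$ is a locally compact quantum group.
\end{theorem}

\begin{proof}
Put $\QG_1=\QG$, $\QG_2=\QG^{\op}$ and $\KK=\QG_1\times\QG_2$. Let $\sM_k,\hh{\sM}_k\subset\B(H_k)$ be the algebras attached to $\QG_k$. The maps
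\[
\alpha=\Delta|_{\sN}\colon\sN\to\sM_1\vtens\sN,\qquad\beta=\flip\circ\Delta|_{\sN}\colon\sN\to\sM_2\vtens\sN
\]
are actions of $\QG_1$ and $\QG_2$. They commute by coassociativity, so
\[
\gamma=(\id\tens\beta)\alpha=(\flip\tens\id)(\id\tens\alpha)\beta
\]
is an action of $\KK$ on $\sN$. Fix an n.s.f.\ weight on $\sN$ with GNS space $K$. Then $\sQ=\KK\ltimes\sN$ is in standard form on $H_1\tens H_2\tens K$, with Tomita operator $T_\gamma$. Set
\[
\sA_1=\sM_1'\tens\I\tens\I,\qquad\sA_2=\I\tens\sM_2'\tens\I.
\]
We claim that
\begin{equation}\label{key}
(\sQ\vee\sA_1)\cap(\sQ'\vee\sA_1)\cap\sA_2'=\sN'\tens\I\tens\I,
\end{equation}
where $\sN'$ is the commutant of $\sN$ in $\B(H_1)$.

To prove this we form the crossed product in two steps. Let $\sP=\QG_2\ltimes\sN\subset\B(H_2)\vtens\sN$. The map $(\flip\tens\id)(\id\tens\alpha)$ is an action of $\QG_1$ on $\B(H_2)\vtens\sN$. It sends $p\tens\I$ to $\I\tens p\tens\I$ for $p\in\hh{\sM}_2$, and it sends $\beta(x)$ to $\gamma(x)\in\sN\vtens\beta(\sN)$ for $x\in\sN$. So it restricts to an action $\alpha_{\sP}$ of $\QG_1$ on $\sP$, with
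\begin{equation}\label{stages}
\alpha_{\sP}(\sP)\subset\sN\vtens\sP\qquad\text{and}\qquad\sQ=\QG_1\ltimes\sP.
\end{equation}
From $\sM_1'\vee\hh{\sM}_1=\B(H_1)$ and \eqref{bidual} we get $\sQ\vee\sA_1=\B(H_1)\vtens\sP$. From \eqref{fixed} we get $(\sQ'\vee\sA_1)'=\sQ\cap\sA_1'=\alpha_{\sP}(\sP)$. The left hand side of \eqref{key} is therefore
\begin{equation}\label{key2}
\bigl(\B(H_1)\vtens\sP\bigr)\cap\alpha_{\sP}(\sP)'\cap\sA_2',
\end{equation}
and by \eqref{stages} it contains $\sN'\tens\I\tens\I$.

Conversely, let $z$ belong to \eqref{key2}, and let $z_\omega=(\omega\tens\id\tens\id)(z)\in\sP$ for $\omega\in\B(H_1)_*$. The operator $z$ commutes with $\sA_2$ and with $\I\tens\hh{\sM}_2\tens\I\subset\alpha_{\sP}(\sP)$, hence with $\I\tens\B(H_2)\tens\I$. Thus $z_\omega\in\sP\cap(\I\tens\sN)$. By \eqref{fixed}, applied to $\beta$, we have $z_\omega=\beta(x)$ for some $x\in\sN$. Then $\Delta(x)\in\sN\tens\I$, so $x$ and $z_\omega$ are scalars. As $\omega$ was arbitrary, $z=y\tens\I\tens\I$ for some $y\in\B(H_1)$. Moreover $z$ commutes with $\gamma(\sN)=(\id\tens\beta)\Delta(\sN)$, and $\beta$ is injective, so $y\tens\I$ commutes with $\Delta(\sN)$. The right slices of $\Delta(\sN)$ generate $\sN$, whence $y\in\sN'$. This proves \eqref{key}.

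Let $\hh{T}_{\KK}$ be the Tomita operator of the left Haar weight of $\hh{\KK}$. The algebras $\sM_1'\tens\I$ and $\I\tens\sM_2'$ are $\hh{T}_{\KK}$-stable and commute with $\Linf(\KK)$. By Theorem \ref{descent}, $\sA_1$ and $\sA_2$ are $T_\gamma$-stable. Conjugation by $\nabla_\gamma^{it}$ preserves $\sQ$ and $\sQ'$, while conjugation by $J_\gamma$ exchanges them. Hence the left hand side of \eqref{key} is $T_\gamma$-stable.

Thus $\sN'\tens\I\tens\I$ is $T_\gamma$-stable and commutes with $\gamma(\sN)$. The other implication of Theorem \ref{descent} shows that $\sN'\tens\I\subset\B(H_1\tens H_2)$ is $\hh{T}_{\KK}$-stable. The modular data of $\hh{\KK}$ are tensor products, so $\sN'$ is $\hh{T}$-stable, and so is $\sN$. The theorem follows from \eqref{tauR} and \cite[Proposition A.5]{BV}.
\end{proof}

\subsection{Invariant ternary rings of operators}

We call a $\sigma$-weakly closed subspace $\sX\subset\sM$ \emph{invariant} if it contains all left and right slices of $\Delta(\sX)$. For von Neumann subalgebras this agrees with the earlier definition, by the slice map theorem. The space $\sX$ is a \emph{ternary ring of operators} if $\sX\sX^*\sX\subset\sX$. For example, a coset of a closed subgroup of a locally compact group $G$ spans an invariant ternary ring in $\vN(G)$. Ternary rings with a one-sided invariance property appear in the study of contractive idempotent functionals \cite{NSSS,shifts}.

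\begin{theorem}\label{TRO}
Let $\sX\subset\Linf(\QG)$ be a $\sigma$-weakly closed invariant subspace with $\sX\sX^*\sX\subset\sX$. Then $R(\sX)=\sX^*$ and $\tau_t(\sX)=\sX$ for all $t\in\RR$.
\end{theorem}

\begin{proof}
We may assume $\sX\neq0$. Let $\sN_1$ and $\sN_2$ be the $\sigma$-weakly closed spans of $\sX\sX^*$ and $\sX^*\sX$. The linking algebra
\[
\sL=\begin{pmatrix}\sN_1&\sX\\ \sX^*&\sN_2\end{pmatrix}\subset\sM\tens M_2(\CC)
\]
is a $\sigma$-weakly closed $*$-algebra generated by its upper right corner. The slice map theorem for $\sL$ shows that $\Delta(\sX)$ lies in both $\sM\vtens\sX$ and $\sX\vtens\sM$. Consequently $\Delta(\sN_k)\subset\sN_k\vtens\sN_k$. The unit $p_k\neq0$ of $\sN_k$ then satisfies $\Delta(p_k)\leq\I\tens p_k$, so $p_k=\I$ by \cite[Lemma 6.4]{KV}. By Theorem \ref{main}, $\sN_1$ and $\sN_2$ are $\hh{T}$-stable.

The map $\alpha=(\Delta\tens\id)|_{\sL}$ is an action of $\QG$ on $\sL$. The diagonal projections $e_1,e_2\in\sL$ have central support $\I$ and satisfy $\alpha(e_k)=\I\tens e_k$. Take a diagonal n.s.f.\ weight $\theta$ on $\sL$, so that $\sigma_t^\theta(e_k)=e_k$, and use the notation of Section \ref{Tomita}. We first check that, for each fixed $k$, the vectors
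\begin{equation}\label{smallcore}
v(a,\eta,b),\qquad a,b\in e_k\cN_\theta,\ \ \eta\in\Dom(\hh{T}),
\end{equation}
span a core for $T_\alpha$. Consider the span of the vectors $\Lambda_\alpha(z_1^*\alpha(e_k)z_2)$ with $z_1,z_2\in\cN_{\theta_\alpha}$. It lies in $\Dom(T_\alpha)$, is invariant under $\nabla_\alpha^{it}$, and is dense in $H\tens K$ because $e_k$ has central support $\I$. It is therefore a core for $T_\alpha$. Such a vector and its image under $T_\alpha$ are
\[
z_1^*\alpha(e_k)\Lambda_\alpha(z_2)\qquad\text{and}\qquad z_2^*\alpha(e_k)\Lambda_\alpha(z_1).
\]
Approximating first $z_2$ and then $z_1$ from the core for $\Lambda_\alpha$ in \eqref{GNS}, we see that it is enough to use $z_l=(q_l\tens\I)\alpha(b_l)$ with $q_l\in\cN_{\hh{\varphi}}$ and $b_l\in\cN_\theta$. The vector is then $v\bigl(e_kb_1,\hh{\Lambda}(q_1^*q_2),e_kb_2\bigr)$, which is of the form \eqref{smallcore}.

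Let $\sS$ be the commutant of $\sL$ on $H\oplus H$. Its elements have the form $y=y_1\oplus y_2$ and satisfy $y_1x=xy_2$ for $x\in\sX$. It follows that
\[
\pi(y)=y_1\tens e_1+y_2\tens e_2
\]
defines a faithful normal representation of $\sS$ on $H\tens K$ commuting with $\alpha(\sL)$. On the vectors \eqref{smallcore} it acts by $\pi(y)v(a,\eta,b)=v(a,y_k\eta,b)$.

The map $y\mapsto y_k$ is an isomorphism of $\sS$ onto the $\hh{T}$-stable algebra $\sN_k'$. Hence there is a modular pair $(\kappa^k,j^k)$ on $\sS$ determined by
\[
\kappa_t^k(y)_k=\hh{\nabla}^{it}y_k\hh{\nabla}^{-it},\qquad j^k(y)_k=\hh{J}y_k\hh{J}.
\]
If $y$ is entire for this pair, then on the vectors \eqref{smallcore} we have
\[
T_\alpha\pi(y)v(a,\eta,b)=v\bigl(b,(y^\sharp)_k\hh{T}\eta,a\bigr)=\pi(y^\sharp)T_\alpha v(a,\eta,b).
\]
So $\pi(y^\sharp)T_\alpha\subset T_\alpha\pi(y)$, and Lemma \ref{intertwine} gives
\[
\pi(\kappa_t^k(y))=\nabla_\alpha^{it}\pi(y)\nabla_\alpha^{-it},\qquad\pi(j^k(y))=J_\alpha\pi(y)J_\alpha,\qquad y\in\sS.
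\]
The right hand sides do not depend on $k$, so $\kappa^1=\kappa^2$ and $j^1=j^2$. This means that $\hh{\nabla}^{it}\oplus\hh{\nabla}^{it}$ and $\hh{J}\oplus\hh{J}$ normalize $\sS$, and hence also its commutant $\sL$. Looking at the upper right corner and using \eqref{tauR}, we obtain $\tau_t(\sX)=\sX$ and $R(\sX)=\sX^*$.
\end{proof}

\section{Quotients and closed subgroups}\label{Quot}

In this section we apply Theorem \ref{main} to actions, representations and coideals. For an action $\alpha$ of $\QG$ on $\sP$, and for a unitary representation $U\in\sM\vtens\B(K)$, put
\[
\sN_\alpha=\bigl\{(\id\tens\omega)\alpha(x)\mid x\in\sP,\ \omega\in\sP_*\bigr\}'',\qquad
\sN_U=\bigl\{(\id\tens\omega)(U),\ (\id\tens\omega)(U^*)\mid\omega\in\B(K)_*\bigr\}''.
\]
The action or representation is \emph{faithful} if the corresponding algebra is all of $\sM$. The \emph{canonical implementation} of $\alpha$ is the unitary representation $U_\alpha=(\hh{J}\tens J_\theta)J_\alpha$, the adjoint of the unitary introduced in \cite[Definition 3.6]{Vaes}. It satisfies $\alpha(x)=U_\alpha^*(\I\tens x)U_\alpha$.

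\begin{theorem}\label{quotients}
Let $\QG$ be a locally compact quantum group.
\begin{enumerate}
\item\label{q1} Every action $\alpha$ of $\QG$ is a faithful action of a unique quotient $\QG_\alpha$ of $\QG$, and $\Linf(\QG_\alpha)=\sN_\alpha$.
\item\label{q2} Every unitary representation $U$ of $\QG$ is a faithful representation of a unique quotient $\QG_U$ of $\QG$, and $\Linf(\QG_U)=\sN_U$.
\item\label{q3} For every action $\alpha$ we have $\QG_{U_\alpha}=\QG_\alpha$. In particular $\alpha$ is faithful if and only if $U_\alpha$ is.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $\alpha(\sP)\subset\sN_\alpha\vtens\sP$ and $U\in\sN_U\vtens\B(K)$. Therefore
\[
(\Delta\tens\id)\alpha(x)=(\id\tens\alpha)\alpha(x)\in\sN_\alpha\vtens\sN_\alpha\vtens\sP,\qquad(\Delta\tens\id)U=U_{13}U_{23}\in\sN_U\vtens\sN_U\vtens\B(K).
\]
Slicing the last leg shows that $\sN_\alpha$ and $\sN_U$ are invariant. By Theorem \ref{main} they define quotients of $\QG$, and uniqueness is immediate from the definition of faithfulness. This proves \eqref{q1} and \eqref{q2}.

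Since $U_\alpha$ implements $\alpha$, we have $\sN_\alpha\subset\sN_{U_\alpha}$. On the other hand, $\sN_\alpha'$ is $\hh{T}$-stable and $\sN_\alpha'\tens\I$ commutes with $\alpha(\sP)$. By \eqref{same}, $U_\alpha$ commutes with $\sN_\alpha'\tens\I$, so $\sN_{U_\alpha}\subset\sN_\alpha$.
\end{proof}

Once \eqref{q1} is known, statement \eqref{q3} can also be deduced from Krajczok's recent theorem \cite{Kra} that canonical implementations are compatible with morphisms of quantum groups.

\subsection{Normal coideals}

The \emph{co-dual} of a right coideal $\sL\subset\sM$ is $\dd{\sL}=\sL'\cap\hh{\sM}$. It is a right coideal in $\hh{\sM}$, and $\dd{\sL}'\cap\sM=\sL$ by \cite[Theorem 3.9]{embed}. For a closed subgroup $\QH$ of $\QG$, the algebra $\Linf(\QH\backslash\QG)$ is the co-dual of $\Linf(\hh{\QH})$. Following \cite{ext}, we call $\sL$ \emph{normal} if $\ww^*(\sL\tens\I)\ww\subset\sL\vtens\hh{\sM}$. In the terminology of that paper, the next theorem says that every normal coideal is strongly normal.

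\begin{theorem}\label{galois}
For a right coideal $\sL\subset\Linf(\QG)$ the following are equivalent:
\begin{enumerate}
\item\label{g1} $\sL$ is normal;
\item\label{g2} $\dd{\sL}$ is invariant;
\item\label{g3} $\sL=\Linf(\QH\backslash\QG)$ for a closed subgroup $\QH$ of $\QG$.
\end{enumerate}
The subgroup in \eqref{g3} is unique.
\end{theorem}

\begin{proof}
The equivalence of \eqref{g1} and \eqref{g2} is the elementary part (cf.~\cite[Section 4]{ext}). Indeed, $\dd{\sL}$ is a left coideal exactly when $\ww(\dd{\sL}\tens\I)\ww^*$ commutes with $\sL\tens\I$, that is, when $\ww^*(\sL\tens\I)\ww$ commutes with $\dd{\sL}\tens\I$. Since $\ww^*(\sL\tens\I)\ww\subset\sM\vtens\hh{\sM}$ and $\dd{\sL}'\cap\sM=\sL$, this is normality.

By Theorem \ref{main}, applied to $\hh{\QG}$, condition \eqref{g2} holds if and only if $\dd{\sL}=\Linf(\hh{\QH})$ for a closed subgroup $\QH$. By co-duality this equality is equivalent to $\sL=\Linf(\QH\backslash\QG)$, and it determines $\QH$.
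\end{proof}

A closed subgroup $\QH$ is \emph{normal} if $\Linf(\hh{\QH})$ is a normal coideal in $\hh{\sM}$. Its co-dual then defines the quotient $\QG/\QH$, and this is what is meant by a short exact sequence $\{e\}\to\QH\to\QG\to\QG/\QH\to\{e\}$.

\begin{remark}
\noindent
\begin{enumerate}
\item By Theorem \ref{galois}, the quotient $\QG_\alpha$ has the form $\QG/\QH$ if and only if $\sN_\alpha$ is a normal coideal. This need not happen. If $\Gamma_0$ is a non-normal subgroup of a discrete group $\Gamma$, then the action of $\hh{\Gamma}$ on $\vN(\Gamma_0)$ has $\sN_\alpha=\vN(\Gamma_0)$, which is not normal.
\item The co-dual of $\sN_U$ is $\{y\in\hh{\sM}\mid U(y\tens\I)U^*=y\tens\I\}$. By Theorem \ref{quotients}, $U$ factors through no proper quotient of $\QG$ if and only if this algebra is $\CC\I$. Thus the ergodicity criterion for generating morphisms studied in \cite{JKS} holds for every locally compact quantum group.
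\end{enumerate}
\end{remark}

\subsection{Centralizers}

In \cite[Theorem 2.10]{KSS} the largest Baaj-Vaes subalgebra of the center of $\hh{\sM}$ is described in terms of $\hh{\Delta}$ alone. We can now give such a description inside an arbitrary subalgebra.

\begin{proposition}\label{largest}
Let $\sC\subset\hh{\sM}$ be a von Neumann subalgebra. Then
\[
\sC^\circ=\bigl\{y\in\hh{\sM}\mid(\hh{\Delta}\tens\id)\hh{\Delta}(y)\in\hh{\sM}\vtens\sC\vtens\hh{\sM}\bigr\}
\]
is the largest Baaj-Vaes subalgebra of $\hh{\sM}$ contained in $\sC$.
\end{proposition}

\begin{proof}
Clearly $\sC^\circ$ is a von Neumann algebra containing every invariant subalgebra of $\sC$. Let $y\in\sC^\circ$. Applying $\hh{\Delta}$ to the first leg of the defining condition and slicing the new first leg, we see that the left slices of $\hh{\Delta}(y)$ lie in $\sC^\circ$. The same argument on the last leg handles the right slices. So $\sC^\circ$ is invariant, and by Theorem \ref{main} it is a Baaj-Vaes subalgebra.

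The left slices of $\hh{\Delta}(\sC^\circ)$ generate $\sC^\circ$, and $\hh{\Delta}$ maps each of them into $\sC\vtens\hh{\sM}$. Hence $\hh{\Delta}(\sC^\circ)\subset\sC\vtens\hh{\sM}$. The right slices also generate $\sC^\circ$, so $\sC^\circ\subset\sC$.
\end{proof}

Let $\QH$ be a closed subgroup of $\QG$, and put $\sB=\Linf(\hh{\QH})$ and $\sC=\sB'\cap\hh{\sM}$. We define the \emph{centralizer} $\cC_\QG(\QH)$ as the closed subgroup of $\QG$ corresponding to $\sC^\circ$. For classical groups this is the usual centralizer, and $\cC_\QG(\QG)$ is the center $\cZ(\QG)$ of \cite{KSS}.

Normality of $\QH$ means that $\ww(\I\tens\sB)\ww^*\subset\sM\vtens\sB$. Since $J\sB J=\sB$, conjugation by $\hh{J}\tens J$ shows that in this case
\[
\ad_\QH(b)=\ww^*(\I\tens b)\ww,\qquad b\in\sB,
\]
defines an action of $\QG$ on $\sB$.

\begin{corollary}
Let $\QH$ be a normal closed subgroup of $\QG$. Then $\cC_\QG(\QH)$ is normal, and there is a short exact sequence
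\[
\{e\}\longrightarrow\cC_\QG(\QH)\longrightarrow\QG\longrightarrow\QG_{\ad_\QH}\longrightarrow\{e\}.
\]
\end{corollary}

\begin{proof}
As in \cite[Theorem 3.1]{KSS}, we compute the co-dual $\sD$ of $\sN_{\ad_\QH}$. An element $y\in\hh{\sM}$ lies in $\sD$ exactly when $\ww(y\tens\I)\ww^*$ commutes with $\I\tens\sB$. Thus
\[
\sD=\bigl\{y\in\hh{\sM}\mid\hh{\Delta}(y)\in\sC\vtens\hh{\sM}\bigr\}\supset\sC^\circ.
\]
Being a right coideal, $\sD$ is generated by the right slices of $\hh{\Delta}(\sD)$, so $\sD\subset\sC$. Hence $\hh{\Delta}(\sD)$ commutes with both $\sB\tens\I$ and $\hh{\Delta}(\sB)$. These generate $\sB\vtens\sB$ by the cancellation law in $\hh{\QH}$, so $\hh{\Delta}(\sD)\subset\sC\vtens\sC$. It follows that
\[
(\hh{\Delta}\tens\id)\hh{\Delta}(\sD)\subset\hh{\Delta}(\sD)\vtens\hh{\sM}\subset\sC\vtens\sC\vtens\hh{\sM},
\]
and $\sD=\sC^\circ$. The co-dual of $\sC^\circ$ is therefore the invariant subalgebra $\sN_{\ad_\QH}$. The assertions follow from Theorem \ref{galois}, applied to $\hh{\QG}$, and Theorem \ref{quotients}.
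\end{proof}

For $\QH=\QG$ we have $\QG_{\ad_\QG}=\Inn(\QG)$, and the corollary gives the central exact sequence of \cite{KSS}.

\section{Examples}\label{examples}

We close with an application to cocycle twists and with two counterexamples which mark the limits of Theorems \ref{main} and \ref{TRO}.

\subsection{Closed subgroups of cocycle twists}

Let $\Omega\in\hh{\sM}\vtens\hh{\sM}$ be a unitary $2$-cocycle. De Commer \cite{DeCommer} proved that $\hh{\sM}$, with the comultiplication $\Omega\hh{\Delta}(\,\cdot\,)\Omega^*$, is the dual of a locally compact quantum group $\QG^\Omega$. Its unitary antipode and scaling group may differ from those of $\hh{\QG}$. By Theorem \ref{main} one need not compute them in order to find the closed subgroups of $\QG^\Omega$: these correspond exactly to the von Neumann subalgebras $\sN\subset\hh{\sM}$ with
\[
\Omega\hh{\Delta}(\sN)\Omega^*\subset\sN\vtens\sN.
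\]
The cocycle is not required to lie in $\sN\vtens\sN$. For central $\sN$ the condition is independent of $\Omega$, which recovers the equality $\cZ(\QG^\Omega)=\cZ(\QG)$ from \cite[Section 5.1]{KSS}.

\subsection{Operator systems and non-self-adjoint algebras}

Let $0<q<1$ and let $\QG$ be the discrete quantum group with $\hh{\QG}=\mathrm{SU}_q(2)$ (\cite{su2}).

\begin{proposition}
\noindent
\begin{enumerate}
\item There is a $\sigma$-weakly closed, unital, self-adjoint invariant subspace of $\ell^\infty(\QG)$ which is not preserved by the scaling group.
\item There is a $\sigma$-weakly closed, unital, non-self-adjoint subalgebra $\sA\subset\Linf(\QG\times\TT)$ which is an invariant subspace, is not preserved by the scaling group, and satisfies $R(\sA)\neq\sA^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
The map $\omega\mapsto(\omega\tens\id)\ww$ identifies the finitely supported functionals on $\ell^\infty(\QG)$, under convolution, with $\cO=\cO(\mathrm{SU}_q(2))$. For $x\in\ell^\infty(\QG)$ and $h\in\cO$ the resulting bilinear pairing satisfies
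\[
(\tau_{-t}(x),h)=(x,\hh{\tau}_t(h)),\qquad(R(x),h)=(x,\hh{R}(h)),\qquad(x^*,h)=\overline{(x,h^\natural)},
\]
where $h^\natural=\hh{S}(h^*)$ is a conjugate-linear multiplicative involution. Pairing with $\I$ is the counit. Let $c\in\cO$ be the lower left entry of the fundamental representation. It is normal, is killed by the counit, and satisfies
\[
\hh{S}(c)=-qc,\qquad\hh{S}(c^*)=-q^{-1}c^*,\qquad\hh{R}(c)=-c,\qquad\hh{\tau}_t(c)=q^{2it}c.
\]
For $h\in\cO$ let $\sX_h\subset\ell^\infty(\QG)$ be the annihilator of the two-sided ideal generated by $h$. It is a $\sigma$-weakly closed invariant subspace, because $\cO$ is norm dense in the predual. We take
\[
g=c-c^*,\qquad f=gg^\natural=(c-c^*)(qc-q^{-1}c^*).
\]
Let $\rho$ be the standard representation of $\mathrm{C}(\mathrm{SU}_q(2))$ with $\rho(c)\varepsilon_n=q^n\varepsilon_n$ on an orthonormal basis $(\varepsilon_n)_{n\geq0}$. Slicing $(\id\tens\rho)\ww$ gives $x\in\ell^\infty(\QG)$ with $(x,h)=\langle\rho(h)\varepsilon_0,\varepsilon_0\rangle$. As $\rho(g)=0$, we have $x\in\sX_g\subset\sX_f$. With $z=q^{2it}$, however,
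\[
(\tau_{-t}(x),f)=(z-\bar{z})(qz-q^{-1}\bar{z}),
\]
which is non-zero whenever $z\notin\RR$. So neither $\sX_f$ nor $\sX_g$ is preserved by the scaling group. The counit kills $f$, and $f^\natural=g^\natural g=f$. Hence $\sX_f$ is unital and self-adjoint, which proves (1).

Next, $\hh{R}(g)=-g$ gives $R(\sX_g)=\sX_g$, while $(x^*,g)=q-q^{-1}\neq0$ gives $\sX_g^*\neq\sX_g$. Let $u\in\Linf(\TT)$ be the identity function, and let $\sA$ be the $\sigma$-weakly closed span of $\I$, $\sX_g\tens u$ and all $\ell^\infty(\QG)\tens u^n$ with $n\geq2$. This is an algebra and an invariant subspace. Its Fourier coefficients at $u$ form the space $\sX_g$, so $\sA$ is not preserved by the scaling group. The coefficients of $R(\sA)$ and $\sA^*$ at $u^{-1}$ form the different spaces $R(\sX_g)$ and $\sX_g^*$. This proves (2).
\end{proof}

\end{document}
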